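\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{definition}{\bf Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\bn}{\mathbf n}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\inte}{\operatorname{int}}

\title{Nonradial solutions for the supercritical H\'enon equation with $0<\alpha\leqslant 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent We study positive solutions of
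$$-\Delta u=|x|^{\al}u^{\frac{N+2+2\al}{N-2}-\ve}\ \text{ in } B_1,\qquad u=0\ \text{ on }\partial B_1,$$
in the unit ball of $\R^N$, $N\geqslant3$. We prove that a nonradial solution exists for every $0<\ve\leqslant\al/(N-2)$ if $0<\al\leqslant1$, or if $0<\al\leqslant2$ and $N\geqslant11$. The case $\al>2$ being known, for $N\geqslant 11$ there are nonradial solutions close to the threshold for every $\al>0$. For $\al<2$ we also obtain nonradial entire solutions of the limit equation. The a priori bounds come from the convexity of a negative power of the solution, which is shown to persist under continuation.
\end{abstract}

\emph{Keywords}: H\'enon problem, Nonradial solutions, Supercritical exponent, Convex envelope
\\[0.1cm]

\emph{2020 AMS Subject Classification}: 35J61, 35B06, 35B32, 35B45

\section{Introduction}

This paper is concerned with the H\'enon problem \cite{H}
\begin{equation}\label{ball}
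\begin{cases}
-\Delta u=|x|^{\al}u^{p} & \text{in } B_1,\\
u>0 & \text{in } B_1,\\
u=0 & \text{on }\partial B_1,
\end{cases}
\end{equation}
where $B_1\subset\R^N$ is the unit ball, $N\geqslant3$ and $\al>0$. For $\tau\geqslant 0$ we write $p_\tau=\frac{N+2+2\tau}{N-2}$, so that $p_0$ is the Sobolev exponent. Ni \cite{Ni} found a radial solution for all $1<p<p_\al$, and the Pohozaev identity excludes solutions for $p\geqslant p_\al$. We ask for which $\al$ there are nonradial solutions when $p=p_\al-\ve$ is close to this threshold.

Symmetry breaking was first proved by Smets, Su and Willem \cite{SSW} for $p<p_0$ and large $\al$. We refer to \cite{S,WY} for $p=p_0$, to \cite{LP} for $p$ slightly larger than $p_0$, and to \cite{BS} for some supercritical exponents and large $\al$. Branches bifurcating from the radial solution as $p$ varies were obtained in \cite{AG1,Am}, but they are not known to approach the threshold.

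The first result near $p_\al$ is due to Figueroa and Neves \cite{FN}. For each even integer $\al_0>0$ and small $\ve$, they found a continuum of nonradial solutions that bifurcates at a value of $\al$ close to $\al_0$. Their theorem gives no solution at a prescribed $\al$. Such solutions were later obtained by minimization on cones of functions monotone in an angle, by Cowan and Moameni \cite{CM} and by Du \cite{Du} for even $N$ and $\al>6$. The widest range of $\al$ is reached by Gladiali and Grossi \cite{GG}: for $N\geqslant3$ and $\al>2$ there is $\bar p<p_\al$ such that \eqref{ball} has a nonradial solution for all $p\in[\bar p,p_\al)$.

The picture is similar for the limit problem
\begin{equation}\label{entire}
-\Delta U=|x|^\al U^{p_\al},\qquad 0<U\leqslant C(1+|x|)^{2-N}\qquad\text{in }\R^N.
\end{equation}
Gladiali, Grossi and Neves \cite{GGN} proved bifurcation at the even integers. Le \cite[Theorem 1.1]{Le} proved that \eqref{entire} has a nonradial solution for all $N\geqslant3$ and $\al>2$. Extending work of Jiang and Xiong, he also treated $\al$ slightly below $2$. The same paper announces concentration constructions near $0$ and near some special values of $\al$, and leaves the rest of $(0,2)$ open.

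The minimization arguments stop at $\al=2$ because, for $\al\leqslant2$, the only unstable nonradial modes of the radial solution have degree one, and these are incompatible with the cones. Here we treat the range $0<\al\leqslant2$, with no smallness condition. We write $x=(x',x'')\in\R^{a+1}\times\R^{b+1}$.

\begin{definition}
Let $0<\tau<2$. A pair of integers $a\geqslant0$, $b\geqslant1$ with $a+b=N-2$ is \emph{admissible for} $\tau$ if
$$\frac ab<\frac\tau2\qquad\text{and, when }\tau>1,\qquad \frac ab\geqslant\frac{2\tau+1}9 .$$
\end{definition}

We shall check that an admissible pair exists whenever $\tau\leqslant1$ or $N\geqslant11$. Our main results are the following.

\begin{theorem}\label{t1}
Let $0<\al\leqslant2$ and assume that $N\geqslant11$ or $\al\leqslant1$. Then \eqref{ball} with $p=p_\al-\ve$ has a nonradial solution for every $0<\ve\leqslant\frac{\al}{N-2}$.

More generally, let $N\geqslant3$, $0<\al\leqslant2$ and $p=p_\tau$ with $\al/2\leqslant\tau<\al$. For every pair $(a,b)$ admissible for $\tau$ there is a classical $O(a+1)\times O(b+1)$-invariant solution of \eqref{ball} which, on each sphere $|x|=r\in(0,1)$, is a strictly decreasing function of $|x''|$.
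\end{theorem}

\begin{theorem}\label{t2}
Let $0<\al<2$. For every pair $(a,b)$ admissible for $\al$, problem \eqref{entire} has a nonradial $O(a+1)\times O(b+1)$-invariant classical solution. In particular, it has a nonradial solution if $N\geqslant11$ or $\al\leqslant1$.
\end{theorem}

Together with the results of \cite{GG} and \cite{Le} stated above, they give:

\begin{corollary}
Let $N\geqslant11$. For every $\al>0$ there is $\ve_0>0$ such that \eqref{ball} with $p=p_\al-\ve$ has a nonradial solution for all $\ve\in(0,\ve_0)$. For every $\al>0$ with $\al\neq2$, problem \eqref{entire} has a nonradial solution. If $3\leqslant N\leqslant10$, both statements hold for all $\al\in(0,1]\cup(2,\infty)$.
\end{corollary}

Let us comment on the proof. Our solutions are largest on $\{x''=0\}$, and the condition $a/b<\tau/2$ says that $p$ is supercritical in the $b+2$ variables transversal to the orbits in this set. Hence symmetry and monotonicity give no compactness. We add a mass parameter and continue from the radial solution, using the fixed point index in a cone as in \cite{Da,Am}. The new point is that a convexity property is preserved along the way. For $\tau\leqslant1$ it says that
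$$u^{-\frac2{N-2}}\quad\text{is a convex function of }(|x|^2,|x''|).$$
Combined with an energy estimate, this property rules out blow-up.

To prove that it persists we adapt the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}, which goes back to Korevaar's concavity principle \cite{Ko}, and we use a maximum principle for sets of small measure in the spirit of \cite{BNV}. Continuity methods for convexity originate in \cite{CF}. Convexity of a negative power of Lane--Emden solutions in convex domains appears in \cite{LV}.

\begin{remark}
Different pairs give solutions that are not rotations of one another, since the set where the spherical maxima are attained spans a subspace of dimension $a+1$. For $\tau\leqslant1$, Theorem \ref{t1} therefore gives at least $\lceil(N-2)\tau/(2+\tau)\rceil$ nonradial solutions.
\end{remark}

\begin{remark}
We expect nonradial solutions close to the threshold for all $\al>0$ in every dimension, but we do not prove this for $N\leqslant10$. Within the interval $1<\al\leqslant2$, Theorem \ref{t1} covers, for small $\ve$, the range $(1,\frac74]$ if $N=5,8$, the range $(\frac43,2]$ if $N=7$, the range $(1,\frac{13}{10}]\cup(\frac32,2]$ if $N=9$, and the range $(\frac65,2]$ if $N=10$. It covers none of this interval if $N=3,4,6$. The restriction comes from Lemma \ref{lemD}.
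\end{remark}

Section \ref{s2} rewrites the problem on a half-cylinder, and Section \ref{s3} deals with the radial solutions and the linearized problem. The convexity property is studied in Section \ref{s4} and the a priori estimates in Section \ref{s5}. The theorems are proved in Section \ref{s6}.

\section{The transformed problem}\label{s2}

From now on $0<\al\leqslant2$, $p=p_\tau$ with $\al/2\leqslant\tau<\al$, and $(a,b)$ is admissible for $\tau$. We put
$$k=\frac{N-2}2,\qquad \delta=\al-\tau=k\ve,\qquad\text{so that }\ k(p-1)=2+\tau .$$
Let $t=-\log|x|$ and $\sin\theta=|x''|/|x|$. Invariant functions on the half-cylinder $(0,\infty)\times\Sp$ are functions of $t$ and $\theta\in[0,\pi/2]$, which we extend evenly in $\theta$. They are \emph{radial} if they do not depend on $\theta$. The Laplacian of the cylinder acts on them by
$$\Delta=\partial_t^2+\partial_\theta^2+A(\theta)\partial_\theta,\qquad A=b\cot\theta-a\tan\theta,$$
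which becomes $\partial_t^2+(b+1)\partial_\theta^2$ at $\theta=0$. In terms of $\phi=|x|^ku$, problem \eqref{ball} is the case $\mu=k^2$ of
\begin{equation}\label{P}
-\Delta\phi+\mu\phi=e^{-\delta t}\phi^p,\quad \phi>0\ \text{ for } t>0,\qquad \phi|_{t=0}=0,\qquad \lim_{t\to\infty}\phi=0 .
\end{equation}
We regard $\mu\geqslant k^2$ as a parameter.

Let $X$ be the space of continuous invariant functions vanishing at $t=0$ and at infinity, with the supremum norm. Let $K\subset X$ be the cone of nonnegative functions that are nonincreasing in $\theta\in[0,\pi/2]$. With Dirichlet conditions, define
$$T_\mu\phi=(-\Delta+\mu)^{-1}\big(e^{-\delta t}\phi_+^p\big).$$
Since $\delta>0$, the map $(\mu,\phi)\mapsto T_\mu\phi\in X$ is compact and of class $C^1$. By a \emph{solution} we always mean a solution of \eqref{P} belonging to $K$, that is, a nonzero fixed point of $T_\mu$ in $K$.

\begin{lemma}\label{lem1}
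We have $T_\mu(K)\subset K$. Every solution $\phi$ has the following properties.
\begin{itemize}
\item[(i)] $e^{-\delta t}\phi^{p-1}\geqslant\mu$ at a maximum point, and $\phi+|\nabla\phi|\leqslant Ce^{-\sqrt\mu\,t}$, where $C$ is uniform for bounded $\mu$ and $\|\phi\|_X$.
\item[(ii)] If $\phi$ is nonradial, then $w=-\phi_\theta$ is positive for $t>0$, $0<\theta<\pi/2$, and
\begin{equation}\label{eqw}
-\Delta w+\Big(\mu+\frac b{\sin^2\theta}+\frac a{\cos^2\theta}\Big)w=pe^{-\delta t}\phi^{p-1}w .
\end{equation}
\item[(iii)] With $F=e^{-\delta t}\phi^{p+1}$ and $\mathcal L=\frac12|\nabla\phi|^2+\frac\mu2\phi^2-\frac F{p+1}$, we have
\begin{equation}\label{ham}
\int_{\{t\}\times\Sp}(\phi_t^2-\mathcal L)=\frac\delta{p+1}\int_{(t,\infty)\times\Sp}F>0\qquad\text{for all }t\geqslant0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\in K$ be smooth with compact support and $\psi=(-\Delta+\mu)^{-1}f\geqslant0$. The operator on the left of \eqref{eqw} maps $-\psi_\theta$ to $-f_\theta\geqslant0$. Since $\psi_\theta$ vanishes on the boundary of the half-strip and at infinity, $\psi\in K$. By density $T_\mu(K)\subset K$. The same differentiation and the strong maximum principle give (ii).

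The first claim in (i) is the maximum principle. The decay follows by comparison with a multiple of $e^{-\sqrt\mu t}(2-e^{-\delta(t-T)/2})$ on $t>T$, with $T$ large, and by elliptic estimates. Finally, the two sides of \eqref{ham} have the same derivative and vanish at infinity.
\end{proof}

If $\mu=k^2$, then $u=e^{kt}\phi$ is bounded by (i), so it extends to a classical solution of \eqref{ball}.

Invariant spherical harmonics have even degree. Those of degree two are the multiples of $Y=\frac{b+1}N-\sin^2\theta$, with eigenvalue $2N$. Write $f_Y(t)=\int_{\Sp}f(t,\cdot)Y$. Since $Y$ is decreasing and has mean zero, a function $f$ nonincreasing in $\theta$ has $f_Y(t)\geqslant0$, with equality only if $f(t,\cdot)$ is constant. Applying this to $\pm(\phi^p-c\phi)$ we get
\begin{equation}\label{cheb}
p\big(\min_\theta\phi\big)^{p-1}\phi_Y\leqslant(\phi^p)_Y\leqslant p\big(\max_\theta\phi\big)^{p-1}\phi_Y\qquad\text{for }\phi\in K.
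\end{equation}

\section{The radial solutions and the linearized problem}\label{s3}

\begin{lemma}\label{lem2}
For each $\mu\geqslant k^2$ there is a unique radial solution $\phi_\mu$. It is nondegenerate in the space of radial functions and depends continuously on $\mu$.
\end{lemma}

\begin{proof}
Existence follows by minimizing $\int(\psi'^2+\mu\psi^2)$ in $H^1_0(0,\infty)$ under the constraint $\int e^{-\delta t}|\psi|^{p+1}=1$. If $\phi$ is a radial solution and $r=e^{-t}$, then $u=r^{-\sqrt\mu}\phi$ is a bounded solution of
$$u''+\frac{1+2\sqrt\mu}{r}u'+r^{\delta+\sqrt\mu(p-1)-2}u^p=0,\qquad u(1)=0.$$
Bounded solutions of this equation are determined by $u(0)$, and the positive ones are rescalings of each other. This gives uniqueness, as in \cite[Proposition 1]{FN}.

The solutions of the linearized ordinary differential equation that vanish at infinity are the multiples of $\phi_\mu'-\frac\delta{p-1}\phi_\mu$, and this function does not vanish at $t=0$. Hence $\phi_\mu$ is nondegenerate, and continuity follows from the implicit function theorem.
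\end{proof}

Let $\Lambda(\mu)$ be the bottom of the spectrum of $-\partial_t^2+\mu-pe^{-\delta t}\phi_\mu^{p-1}$ on $H^1_0(0,\infty)$. It is continuous in $\mu$. The second inequality below is known, see \cite{AG2}.

\begin{lemma}\label{lem3}
We have $\Lambda(\mu)\leqslant-(p-1)\mu$ and $\Lambda(k^2)>-2N$.
\end{lemma}

\begin{proof}
The test function $\phi_\mu$ gives the first inequality. In particular $\Lambda(\mu)$ is an eigenvalue, with an eigenfunction $\psi>0$. Now let $\mu=k^2$, $\phi=\phi_\mu$, $m=1+\al/2$ and
\begin{equation}\label{zeta}
\zeta(t)=e^{mt}(\phi'+k\phi)=e^{(m+k)t}\int_t^\infty e^{-(k+\delta)s}\phi^p\,ds>0 .
\end{equation}
This function decays exponentially. Since $\delta+kp=2m+k$, it solves
\begin{equation}\label{eqzeta}
-\zeta''+(k+m)^2\zeta=pe^{-\delta t}\phi^{p-1}\zeta .
\end{equation}
Multiplying by $\psi$ gives $\big(\Lambda(k^2)+(k+m)^2-k^2\big)\int\zeta\psi=\zeta(0)\psi'(0)>0$. Finally, $(k+m)^2-k^2\leqslant(k+2)^2-k^2=2N$.
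\end{proof}

We use the fixed point index in $K$ and its standard properties \cite[Section 11]{Amann}.

\begin{lemma}\label{lem4}
\begin{itemize}
\item[(i)] If $\Lambda(\mu)>-2N$, then $\phi_\mu$ is an isolated fixed point of $T_\mu$ in $K$ with index $\pm1$.
\item[(ii)] If $\Lambda(\mu)<-2N$, then it is an isolated fixed point in $K$ with index $0$.
\item[(iii)] Let $(\mu_n,\phi_n)$ be nonradial solutions converging to $(\mu,\phi_\mu)$. Then $\Lambda(\mu)=-2N$ and, along a subsequence,
$$\frac{\phi_n-\phi_{\mu_n}}{\|\phi_n-\phi_{\mu_n}\|_X}\to\psi(t)Y(\theta)\quad\text{in $X$ and in $C^2_{loc}$, with }\psi>0 .$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $P$ be the spherical mean and $T^s=(1-s)T_\mu+sPT_\mu$ for $0\leqslant s\leqslant1$. These maps preserve $K$ and fix $\phi_\mu$. The operator $I-(T^s)'(\phi_\mu)$ is injective on radial functions by Lemma \ref{lem2}, and on the modes of degree at least two because $\Lambda(\mu)+2N>0$. So $\phi_\mu$ is isolated uniformly in $s$, and its index is that of $PT_\mu$. This map takes values in the radial part of $K$, and $T_\mu$ maps every radial function there. The index is therefore the Leray--Schauder index of $\phi_\mu$ in the space of radial functions, which is $\pm1$.

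(ii) Let $f=te^{-t}\cos^2\theta\in K$, and suppose that $\phi\in K$ solves $\phi=T_\mu\phi+s(-\Delta+\mu)^{-1}f$ with $s\geqslant0$. By \eqref{cheb},
$$-\phi_Y''+\Big(\mu+2N-pe^{-\delta t}\big(\min_\theta\phi\big)^{p-1}\Big)\phi_Y\geqslant sf_Y\geqslant0 .$$
If $\phi_Y\not\equiv0$, then $\phi_Y>0$ and the operator on the left is nonnegative. This is impossible for $\phi$ close to $\phi_\mu$. Hence, near $\phi_\mu$, we have $\phi_Y\equiv0$, $s=0$ and $\phi=\phi_\mu$. The homotopy in $s\in[0,1]$ shows that the index is $0$.

(iii) By compactness the quotients converge, along a subsequence, to a nonzero solution $f\in X$ of the linearized equation. It is nonincreasing in $\theta$, and it is not radial by Lemma \ref{lem2}. So $f_Y\geqslant0$ is an eigenfunction with eigenvalue $-2N$, which forces $f_Y>0$ and $\Lambda(\mu)=-2N$. The components of $f$ of degree $0$ and of degree larger than $2$ must then vanish.
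\end{proof}

\section{The convexity property}\label{s4}

Set
$$j=\max\Big\{1,\frac{2+\tau}3\Big\}<\frac43,\qquad \ka=\frac kj,\qquad \sigma=\ka(p-1)-2=\min\{\tau,1\}.$$
If $j>1$, admissibility gives $\frac{2j-1}3\leqslant\frac ab<1$, and hence $a+b\geqslant\frac98jb$. In all cases
\begin{equation}\label{par}
0<\sigma\leqslant1,\qquad \delta\leqslant j\sigma,\qquad 2\ka\geqslant b .
\end{equation}
On $\Omega=\{t>0,\ |\theta|\leqslant\frac\pi{2j}\}$ let $\Pi(t,\theta)=(e^{jt},e^{-jt},\sin j\theta)$. The points $y=\rho\,\Pi(t,\theta)$ with $\rho>0$ fill the convex cone
$$\Q=\{y\in\R^3:\ y_1>y_2>0,\ y_3^2\leqslant y_1y_2\},$$
and $\rho=\sqrt{y_1y_2}$ is concave on $\Q$. To a function $v$ on $\Omega$ we associate the homogeneous function $v^\sharp(\rho\,\Pi(t,\theta))=\rho\,v(t,\theta)$.

\begin{definition}
A solution $\phi$ has \emph{property} (C) if $v^\sharp$ is convex on $\Q$, where $v=\phi^{-1/\ka}$.
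\end{definition}

Equivalently, the function
$$W(z)=v^\sharp(1,z_1,z_2)=(e^{kt}\phi)^{-1/\ka},\qquad z=(e^{-2jt},\,e^{-jt}\sin j\theta),$$
is convex in the interior of $\Sigma=\{z_2^2\leqslant z_1\leqslant1\}$. If $\mu>k^2$, Lemma \ref{lem1}(i) shows that $W$ extends to a continuous map $\Sigma\to(0,\infty]$, which is infinite exactly at $z=0$ and on $z_1=1$.

A direct computation gives $-\Delta\phi+\mu\phi-e^{-\delta t}\phi^p=\ka v^{-\ka-1}\E[v]$, where
$$\E[v]=\Delta v-(\ka+1)\frac{|\nabla v|^2}v+\frac\mu\ka v-\frac1\ka e^{-\delta t}v^{-1-\sigma}.$$

\begin{lemma}\label{lem5}
For $\phi=\phi_\mu$ we have $W=W(z_1)$ and $W''>0$. In particular $\phi_\mu$ has property {\rm(C)}.
\end{lemma}

\begin{proof}
Let $q=e^{-\delta t}\phi^{p-1}$. By \eqref{ham}, $(\phi'/\phi)^2\geqslant\mu-\frac{2q}{p+1}$. Thus $\E[v]=0$ gives
$$\frac{v''}v=\frac{\ka+1}{\ka^2}\Big(\frac{\phi'}\phi\Big)^2-\frac\mu\ka+\frac q\ka\geqslant\frac\mu{\ka^2}+\frac{\sigma q}{\ka^2(p+1)}>j^2 ,$$
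and $4j^2W''=e^{3jt}(v''-j^2v)$.
\end{proof}

The next lemma is the reason for the lower bound on $a/b$.

\begin{lemma}\label{lemD}
For $0<\theta\leqslant\frac\pi{2j}$ let
$$D=A\cos j\theta+2k\sin j\theta=b\,\frac{\cos (j-1)\theta}{\sin\theta}+a\,\frac{\sin(j-1)\theta}{\cos\theta}>0 .$$
Then $1/D$ is a concave function of $g=\sin j\theta$, and $D/\rho$ is convex on $\Q\cap\{y_3>0\}$.
\end{lemma}

\begin{proof}
Suppose that the first claim holds, and write $1/D=E(g)$, with $E(0)=0$. Then $\rho E(y_3/\rho)$ is concave in $(\rho,y_3)$ and nondecreasing in $\rho$. So it is a positive concave function of $y$, and its reciprocal $D/\rho$ is convex.

If $j=1$, then $1/D=g/b$. Let $j>1$, and put $\beta=j-1\in(0,\frac13)$, $r=a/b\in(\frac13,1)$ and $h=gD/b$. We have
$$2h=1+r+(1+r)\frac{\sin2\beta\theta}{\sin2\theta}+(1-r)\frac{\sin2j\theta}{\sin2\theta}.$$
This is an even analytic function in the disc $|\theta|<\pi/2$. We claim that its Taylor coefficients are nonnegative. The coefficient of $(2\theta)^2$ in $h$ is $\frac{j\beta}{12}(3r-2j+1)\geqslant0$. For the others we use
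$$\frac{\sin jx}{\sin x}=2\cos\beta x-\frac{\sin(1-\beta)x}{\sin x},\qquad
\frac{\sin cx}{\sin x}=\frac2\pi\sum_{n\geqslant1}\frac{(-1)^{n-1}n\sin nc\pi}{n^2-(x/\pi)^2}\quad(0<c<1).$$
They show that for $m\geqslant2$ the coefficient of $(2\theta/\pi)^{2m}$ in $h$ is
$$\frac2\pi\Big(r\sum_{n\text{ odd}}\frac{\sin n\beta\pi}{n^{2m+1}}-\sum_{n\text{ even}}\frac{\sin n\beta\pi}{n^{2m+1}}\Big)+(1-r)\frac{(-1)^m(\beta\pi)^{2m}}{(2m)!}.$$
Since $|\sin n\beta\pi|\leqslant n\sin\beta\pi$ and $\sum_{n\geqslant2}n^{-4}<\frac1{12}$, this is at least
$$\frac2\pi\Big(\frac13-\frac1{12}\Big)\sin\beta\pi-\frac{(\beta\pi)^6}{720}\geqslant\frac\beta\pi-\frac{(\beta\pi)^6}{720}>0 .$$
The claim follows, and so $h'\geqslant0$ and $h''\geqslant0$.

Now let $T=\tan j\theta$ and $L=\frac{Th'}{jh}=1+\frac{TD'}{jD}$. Then $\frac d{dg}\frac gh=\frac{1-L}h$ and
$$h\,\Big(\frac{L-1}h\Big)'=\frac{Th''}{jh}+\frac{h'}h\,(2+T^2-2L).$$
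Hence it is enough to prove that $D'\leqslant\frac j2TD$. We have
\begin{align*}
\frac{D'-\frac j2TD}{\cos j\theta}&=A'+2kj-\frac32jAT-kjT^2\leqslant A'+\frac{9j}{16k}(A^2+4k^2)\\
&=\frac b{\sin^2\theta}\Big(\frac{9jb}{16k}-1\Big)+\frac a{\cos^2\theta}\Big(\frac{9ja}{16k}-1\Big)\leqslant0,
\end{align*}
because $16k=8(a+b)\geqslant9jb\geqslant 9ja$.
\end{proof}

Let $\mu>k^2$ and let $W_*$ be the convex envelope of $W$ on $\Sigma$. By compactness and Carath\'eodory's theorem, $W_*$ is lower semicontinuous and $W_*(z)=\min\sum\la_iW(z^i)$, the minimum being taken over the convex combinations $z=\sum\la_iz^i$ of at most three points. In particular $W_*=W$ on $\partial\Sigma$. We define $\phi_*\geqslant\phi$ and $v_*\leqslant v$ on $\Omega$ by
$$W_*=(e^{kt}\phi_*)^{-1/\ka},\qquad v_*=\phi_*^{-1/\ka}.$$
The following lemma says that $\phi_*$ is a viscosity subsolution where it differs from $\phi$.

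\begin{lemma}\label{key}
Let $\mu>k^2$, let $\phi$ be a nonradial solution, and let $\phi_*(P_0)>\phi(P_0)$. If a smooth invariant function $\tilde\phi$ touches $\phi_*$ from above at $P_0$, then
$$-\Delta\tilde\phi+\mu\tilde\phi\leqslant e^{-\delta t}\tilde\phi^p\qquad\text{at }P_0 .$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\xi\in\R^3$ and $\ell=\xi\cdot\Pi$. Then
$$\Delta\ell=j^2\ell-2j^2\xi_3\sin j\theta+j\xi_3A\cos j\theta,\qquad
|\nabla\ell|^2=j^2\big(\ell^2-2\xi_3\ell\sin j\theta+\xi_3^2-4\xi_1\xi_2\big).$$
At a point where $\ell>0$ put $y=\Pi/\ell$, so that $\xi\cdot y=1$ and $\rho=1/\ell$. Using $\ka j=k$ we find $-\ell\,\E[\ell]=B(y)$, where
\begin{equation}\label{B}
B(y)=(\ka+1)j^2(\xi_3^2-4\xi_1\xi_2)-\frac{\mu-k^2}{\ka\rho^2}-j\xi_3\frac D\rho+\frac1\ka\,y_1^{\frac{j\sigma-\delta}{2j}}y_2^{\frac{j\sigma+\delta}{2j}} .
\end{equation}
The two exponents in the last term are nonnegative and their sum is $\sigma\leqslant1$. By Lemma \ref{lemD}, $B$ is therefore concave on $\Q\cap\{y_3>0\}$ if $\xi_3>0$. If $\xi_3=0$, the term containing $D$ is absent and $B$ is concave on $\Q$.

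{\bf Step 2.} The point $P_0$ is interior to $\Omega$. Let $\tilde v=\tilde\phi^{-1/\ka}$, $y^0=\Pi(P_0)/\tilde v(P_0)$ and $\xi=\nabla\tilde v^\sharp(y^0)$. Since $\tilde v^\sharp$ touches the convex function $v_*^\sharp$ from below at $y^0$, we have $\ell\leqslant v_*\leqslant v$ in $\Omega$. The formula for $W_*$ gives two or three distinct points $P_i\in\Omega$, $i\geqslant1$, and weights $\la_i>0$ such that
$$v(P_i)=\ell(P_i),\qquad y^0=\sum\la_iy^i,\qquad\sum\la_i=1,\qquad y^i=\Pi(P_i)/\ell(P_i).$$
Moreover $v_*^\sharp(y)=\xi\cdot y$ on the convex cone generated by the $y^i$.

By symmetry we may assume $\xi_3\geqslant0$. Write $P_i=(t_i,\theta_i)$, and recall that $v$ is even in $\theta$ with $v_\theta>0$ for $0<\theta<\pi/2$. If $\xi_3=0$, then all $\theta_i$ vanish, and so does $\theta_0$. If $\xi_3>0$, then $\theta_i\geqslant0$ by evenness and $\theta_i\neq0$ because $v_\theta(t,0)=0$, so also $\theta_0>0$. If $j>1$ we cannot have $\theta_i=\frac\pi{2j}$, since there $(v-\ell)_\theta=v_\theta>0$. If $j=1$, the value $\theta_i=\frac\pi2$ is possible, but it is attained in the interior of the half-cylinder, and $\ell$ is smooth there.

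Thus in all cases $G=v-\ell$ is smooth near $P_i$, as a function on the cylinder, and has a local minimum equal to zero at $P_i$. From $\E[v]=0$ we obtain
\begin{equation}\label{contact}
D^2G(P_i)\geqslant0,\qquad \ell\,\Delta G(P_i)=B(y^i)\geqslant0 .
\end{equation}

{\bf Step 3.} The function $\tilde G=\tilde v-\ell$ vanishes to first order at $P_0$. We claim that
\begin{equation}\label{claim}
\ell\,\Delta\tilde G(P_0)\leqslant\sum\la_iB(y^i).
\end{equation}
By concavity the right side is at most $B(y^0)$. So \eqref{claim} yields $\E[\tilde v]=\Delta\tilde G+\E[\ell]\leqslant0$ at $P_0$, which is the assertion of the lemma.

If the $y^i$ span $\R^3$, then $\tilde G\leqslant0$ near $P_0$, and \eqref{claim} follows from \eqref{contact}. Suppose that they span a plane, and consider the Lorentz form $\langle y,y\rangle=y_3^2-y_1y_2$. Since $\langle y^0,y^0\rangle<0$, the plane has a Lorentz normal $\bn$ with $\langle\bn,\bn\rangle=j^2$.

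For $|j\theta|<\frac\pi2$, the Lorentz complement of $\Pi$ is spanned by $\Pi_t$ and $\Pi_\theta+j\tan(j\theta)\Pi$, which are orthogonal and have length $j$. For $j\theta=\frac\pi2$ it is spanned by $\Pi_t$ and the null vector $\Pi$. Hence, for each $i\geqslant0$, there is a curve $y^i(s)=\rho(s)\Pi(t(s),\theta(s))$ in $\Q$ such that
$$y^i(0)=y^i,\qquad\dot y^i(0)=\bn,\qquad(\dot t,\dot\theta)(0)=\ell(P_i)\,e_i,\qquad|e_i|=1 .$$
When $\theta_i=\frac\pi2$ we keep $\theta(s)$ constant, so that $e_i=\pm\partial_t$.

We have $\sum\la_iy^i(s)=y^0+s\bn+O(s^2)$. Since $v_*^\sharp$ is convex,
$$\tilde G^\sharp\Big(\sum\la_iy^i(s)\Big)\leqslant(v_*-\ell)^\sharp\Big(\sum\la_iy^i(s)\Big)\leqslant\sum\la_iG^\sharp(y^i(s)).$$
All these terms vanish to first order at $s=0$, and comparing the second order terms we get
\begin{equation}\label{second}
\ell(P_0)\,D^2\tilde G(P_0)(e_0,e_0)\leqslant\sum\la_i\,\ell(P_i)\,D^2G(P_i)(e_i,e_i).
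\end{equation}
The direction orthogonal to $e_0$ in the variables $(t,\theta)$ corresponds to a vector of the plane $\bn^\perp$. On that plane $\tilde G^\sharp\leqslant0$ near $y^0$, so the second derivative of $\tilde G$ in this direction is nonpositive.

If $\xi_3>0$, it follows that $\Delta\tilde G\leqslant D^2\tilde G(e_0,e_0)$ at $P_0$, while $D^2G(e_i,e_i)\leqslant\Delta G$ at $P_i$ by \eqref{contact}. If $\xi_3=0$, all the points lie on $\theta=0$ and $e_i=\pm\partial_\theta$. Then $\Delta\tilde G\leqslant(b+1)\tilde G_{\theta\theta}$ at $P_0$ and $(b+1)G_{\theta\theta}\leqslant\Delta G$ at $P_i$. In both cases \eqref{second} gives \eqref{claim}.
\end{proof}

Property (C) is clearly preserved when solutions converge in $X$. We now show that it is also an open condition.

\begin{proposition}\label{open}
Let the solutions $(\mu_n,\phi_n)$ converge in $\R\times X$ to a solution $(\mu,\phi)$ with $\mu>k^2$. If $\phi$ has property {\rm(C)}, then so does $\phi_n$ for large $n$.
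\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence, and by Lemma \ref{lem5} we may assume that every $\phi_n$ is nonradial. By Lemma \ref{lem1}(i), $\phi_n\leqslant Me^{-kt}$ for some $M$, and $1/W_n\to1/W$ uniformly on $\Sigma$. Also $W_n\to W$ in $C^2_{loc}(\inte\Sigma)$.

{\bf Step 1.} We find a relatively closed null set $Z\subset\inte\Sigma$ such that, for each compact $\Sigma_0\subset\inte\Sigma\setminus Z$, we have $(W_n)_*=W_n$ on $\Sigma_0$ for large $n$. To this end we show that the tangent plane of $W_n$ at any $z^0\in\Sigma_0$ lies below $W_n$.

Suppose first that $\phi$ is nonradial, and take $Z=\{\det D^2W=0\}$. Since $W$ is strictly increasing in $|z_2|$, we have $\min_\Sigma W<\min_{\partial\Sigma}W$. So the image of $\nabla W$ contains a disc, and $\det D^2W\not\equiv0$ by Sard's lemma. As $W$ is real analytic, $Z$ is a null set. Choose $r>0$ such that $D^2W>0$ on the closed $r$-neighborhood of $\Sigma_0$. For $|z-z^0|\leqslant r$ the claim follows from $D^2W_n>0$. For $|z-z^0|\geqslant r$, the convex function $W$ exceeds its tangent plane at $z^0$ by a fixed positive amount, and the claim follows from the uniform convergence.

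Suppose now that $\phi=\phi_\mu$, and take $Z=\emptyset$. Let $\overline W_n(z_1)$ correspond to $\phi_{\mu_n}$. By Lemma \ref{lem4}(iii), $W_n=\overline W_n+\epsilon_nR_n$, where $\epsilon_n\to0^+$ and
$$R_n\to R=c_0(z_1)+c_1(z_1)\sin^2\theta,\qquad c_1>0 .$$
The convergence holds in $C^2_{loc}(\inte\Sigma)$ and uniformly on compact subsets of $\Sigma\cap\{0<z_1<1\}$. The derivative of $\sin^2\theta$ with respect to $\sin j\theta$ is $\frac2j\sin\theta\cdot\frac{\cos\theta}{\cos j\theta}$, and $\cos\theta/\cos j\theta$ is nondecreasing for $\theta\geqslant0$. Hence $R_{z_2z_2}>0$ in $\inte\Sigma$. Fix $r<\operatorname{dist}(\Sigma_0,\partial\Sigma)$ and distinguish three regions.
\begin{itemize}
\item For $|z-z^0|\leqslant r$ we have $(W_n)_{z_1z_1}\to W''>0$ and $\det D^2W_n=\epsilon_n(W''R_{z_2z_2}+o(1))>0$.
\item For $|z-z^0|\geqslant r$ and $|z_1-z_1^0|\leqslant r'$, with $r'$ small, $R$ exceeds its tangent plane at $z^0$ by a fixed positive amount. So $R_n$ lies above its own tangent plane there, and $\overline W_n$ is convex.
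\item For $|z_1-z_1^0|\geqslant r'$, $W$ exceeds its tangent plane at $z^0$ by a fixed positive amount, and we use the uniform convergence.
\end{itemize}
This proves the claim in both cases.

{\bf Step 2.} Since $W_n\geqslant M^{-1/\ka}$, we have $(\phi_n)_*\leqslant Me^{-kt}$. Therefore
$$pe^{-\delta t}(\phi_n)_*^{p-1}\leqslant C_0e^{-2t},\qquad C_0=pM^{p-1}.$$
Fix $T$ with $2C_0e^{-2T}<k^2$. The points of $[0,T]\times\Sp$ that correspond to $Z\cup\partial\Sigma$ form a compact null set. Let $\omega$ be a smooth invariant function on $\R\times\Sp$ with compact support, $0\leqslant\omega\leqslant1$, and $\omega=1$ near this set. Taking $\|\omega\|_{L^N}$ small, we can ensure that
$$\Psi=1+2C_0(-\Delta+k^2)^{-1}\omega\qquad\text{satisfies}\qquad1\leqslant\Psi\leqslant2,$$
where the inverse is taken on the whole cylinder. By Step 1, for large $n$ we have $(\phi_n)_*=\phi_n$ at all points of $\Omega$ where $t\leqslant T$ and $\omega<1$.

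Suppose that $\phi_n$ does not have property (C) for such an $n$. The function $((\phi_n)_*-\phi_n)/\Psi$ is upper semicontinuous and vanishes on $\partial\Omega$ and at infinity, so it attains a maximum $m>0$ at some point $P_0$. Apply Lemma \ref{key} to $\tilde\phi=\phi_n+m\Psi$ and subtract the equation for $\phi_n$. At $P_0$ we obtain
$$k^2+2C_0\,\omega\leqslant(-\Delta+\mu_n)\Psi\leqslant pe^{-\delta t}(\phi_n)_*^{p-1}\Psi\leqslant2C_0e^{-2t}.$$
Hence $t<T$ and $\omega<1$ at $P_0$, which contradicts $m>0$.
\end{proof}

\section{A priori estimates}\label{s5}

In this section $\tau<\al$ varies in a compact interval $J\subset[\al/2,\al]\cap(0,2)$, at every point of which $(a,b)$ is admissible. The constants depend only on $N,\al,a$ and $J$. In particular they are independent of $\mu$ and $\delta$. The first estimate does not use convexity.

\begin{lemma}\label{energy}
There are $\nu,C>0$ such that every nonradial solution satisfies
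\begin{equation}\label{en}
\int\chi_s\big(|\nabla\phi|^2+\mu\phi^2+e^{-\delta t}\phi^{p+1}\big)\leqslant C\int\chi_s\phi^2,\qquad\chi_s=\frac1{\cosh\nu(t-s)},
\end{equation}
for all $s\in\R$. In particular $\mu\leqslant C$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_s$, with $\nu\leqslant1$, so that $|\chi'|,|\chi''|\leqslant\nu\chi$. Let $F$ and $\mathcal L$ be as in Lemma \ref{lem1}. For smooth $\eta$, bounded with its derivatives, the equation gives
\begin{equation}\label{test}
\int\eta\,(|\nabla\phi|^2+\mu\phi^2-F)=\frac12\int\phi^2\Delta\eta .
\end{equation}
The Pohozaev identity for the smooth vector field $\chi\sin\theta\cos\theta\,\partial_\theta$ reads
$$\int\chi\,(b+1-N\sin^2\theta)\,\mathcal L=\int\big(\chi\cos2\theta\,\phi_\theta^2+\chi'\sin\theta\cos\theta\,\phi_t\phi_\theta\big),$$
and \eqref{ham} gives $\int\chi\mathcal L\leqslant\int\chi\phi_t^2$. Adding these,
$$\int\chi\,(b+2-N\sin^2\theta)\,\mathcal L\leqslant(1+\nu)\int\chi|\nabla\phi|^2 .$$
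Using \eqref{test} on both sides, we get
\begin{equation}\label{poh}
\Big[(b+2)\Big(\frac12-\frac1{p+1}\Big)-1-\nu\Big]\int\chi F\leqslant\frac N2\int\chi\sin^2\theta\,F+C\int\chi\phi^2 .
\end{equation}
The condition $a/b<\tau/2$ is equivalent to $b(p-1)>4$, so we can fix $\nu$ such that the bracket is positive on $J$.

Next, \eqref{eqw} has a positive solution in the open half-strip. Its quadratic form is therefore nonnegative on functions with compact support there. By a cut-off argument, it is nonnegative at $\eta\phi$, with $\eta=\sqrt\chi\sin\theta\cos\theta$. Since $\int(|\nabla(\eta\phi)|^2+\mu\eta^2\phi^2)=\int(\eta^2F+|\nabla\eta|^2\phi^2)$, this gives
$$(p-1)\int\eta^2F\leqslant\int\Big(|\nabla\eta|^2+\frac{b\,\eta^2}{\sin^2\theta}+\frac{a\,\eta^2}{\cos^2\theta}\Big)\phi^2\leqslant C\int\chi\phi^2 .$$
As $F$ is decreasing in $\theta$, its integral over $\theta>\frac\pi4$ is controlled by its integral over $\frac\pi8<\theta<\frac\pi4$. Hence $\int\chi\sin^2\theta\,F\leqslant C\int\eta^2F$. Now \eqref{poh} yields $\int\chi F\leqslant C\int\chi\phi^2$, and \eqref{test} with $\eta=\chi$ completes the proof.
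\end{proof}

\begin{proposition}\label{bound}
Let $\phi$ be a nonradial solution with property {\rm(C)}, and let $(t_*,0)$ be its maximum point. Then $\bar\phi(t,\theta)=e^{-\delta t_*/(p-1)}\phi(t+t_*,\theta)$ solves the same equation for $t>-t_*$, and
\begin{equation}\label{est}
\bar\phi(0,0)\geqslant\frac1C,\qquad\bar\phi+|\nabla\bar\phi|\leqslant Ce^{-k|t|},\qquad\frac\delta C\leqslant\int_{\{-t_*\}\times\Sp}\bar\phi_t^2\leqslant C\delta .
\end{equation}
In particular $e^{2kt_*}\leqslant C/\delta$.
\end{proposition}

\begin{proof}
On $\theta=0$, property (C) gives $v_{tt}\geqslant j^2v$. Hence
\begin{equation}\label{cosh}
v(t,\theta)\geqslant v(t,0)\geqslant v(t_*,0)\cosh j(t-t_*).
\end{equation}
It suffices to prove that $\bar\phi(0,0)\leqslant C$. Indeed, \eqref{cosh} then gives $\bar\phi\leqslant Ce^{-k|t|}$. So $e^{-\delta t}\bar\phi^{p-1}$ is bounded, and the gradient bound follows from elliptic estimates. The lower bound for $\bar\phi(0,0)$ is Lemma \ref{lem1}(i), and the last part of \eqref{est} is \eqref{ham} at the boundary.

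We take any sequence of such solutions and show that $\bar\phi(0,0)$ is bounded along a subsequence. We omit the index, and in the rest of the proof $c,C>0$ may depend on the subsequence.

{\bf Step 1.} Let $m=\max_s\int\chi_s\phi^2$ be attained at $s_0$, and put $\hat\phi=m^{-1/2}\phi(\cdot+s_0,\cdot)$, extended by zero. Where it is positive, it solves
$$-\Delta\hat\phi+\mu\hat\phi=\la e^{-\delta t}\hat\phi^p,\qquad\la=e^{-\delta s_0}m^{\frac{p-1}2}.$$
We have $\int\chi_0\hat\phi^2=1$ and, by Lemma \ref{energy},
\begin{equation}\label{loc}
\int_{|t-s|<1}\big(|\nabla\hat\phi|^2+\hat\phi^2+\la e^{-\delta t}\hat\phi^{p+1}\big)\leqslant C\qquad\text{for all }s .
\end{equation}
Along a subsequence, $\hat\phi$ converges weakly in $H^1_{loc}$, in $L^2_{loc}$ and almost everywhere. The limit is nonzero because $\chi_0$ is integrable. Then \eqref{loc} implies $\la\leqslant C$.

If $\la\to0$, then $\la\hat\phi^p\to0$ in $L^1_{loc}$ by \eqref{loc} and H\"older's inequality. The spherical mean of the limit would be a nonzero bounded solution of $f''=\mu_\infty f$, with $\mu_\infty\geqslant k^2$, either on $\R$ or on a half-line with zero boundary value. This is impossible, so we may assume $\la\geqslant c$.

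{\bf Step 2.} Let $\hat v=\hat\phi^{-1/\ka}$, and let $\eta$ be its minimum, attained at $(\hat t,0)$. Since the limit is nonzero and $\hat\phi$ is decreasing in $\theta$, there are two fixed points, with different values of $t$ and with $0<\theta<\frac\pi4$, at which $\hat v\leqslant C$. Along a subsequence, one of them, say $(t_1,\theta_1)$, satisfies $d:=|t_1-\hat t|\geqslant c$. By \eqref{cosh},
\begin{equation}\label{etad}
\eta\cosh jd\leqslant C .
\end{equation}

Let $t$ lie between $\hat t$ and $t_1$, at distance $s$ from $\hat t$. Then
$$\frac{\sinh js}{\sinh jd}\,\Pi(t_1,\theta_1)+\frac{\sinh j(d-s)}{\sinh jd}\,\Pi(\hat t,0)=\Pi(t,\theta(s)),\qquad\sin j\theta(s)=\frac{\sinh js}{\sinh jd}\sin j\theta_1 .$$
Property (C) is invariant under translations in $t$ and multiplication by constants, so
$$\hat v(t,\theta)\leqslant C\,\frac{\sinh js}{\sinh jd}+\eta\qquad\text{for }0\leqslant\theta\leqslant\theta(s).$$
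Put $s_1=c_1\eta\sinh jd$. By \eqref{etad} we can fix $c_1>0$ so small that $s_1\leqslant\min\{1,d\}$. For $s_1/2\leqslant s\leqslant s_1$, the ratio $\sinh js/\sinh jd$ is comparable to $\eta$. Thus $\hat v\leqslant C\eta$ on a subset of $\{|t-\hat t|\leqslant1\}$ of measure at least $c\,s_1\eta^{b+1}\geqslant c\,e^{jd}\eta^{b+2}$. On this set $\la e^{-\delta t}\geqslant ce^{-\delta d}$, and \eqref{loc} gives
$$e^{(j-\delta)d}\,\eta^{\,b+2-\ka(p+1)}\leqslant C .$$
By \eqref{par}, $j\geqslant\delta$ and $b+2-\ka(p+1)=b-2\ka-\sigma\leqslant-\sigma$. Hence $\eta\geqslant c$, and then $d\leqslant C$ by \eqref{etad}. We conclude that $\bar\phi(0,0)^{p-1}=\la e^{-\delta\hat t}\eta^{-\ka(p-1)}\leqslant C$.
\end{proof}

\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}] $\phantom{X}$

\noindent{\bf Step 1.} Fix $\tau$ and an admissible pair. By Lemma \ref{lem3}, $\Lambda(\mu_1)>-2N$ for all $\mu_1>k^2$ close to $k^2$. We show that there is a nonradial solution with property (C) for each such $\mu_1$.

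By Lemmas \ref{lem3} and \ref{energy} we can choose $\mu_2>\mu_1$ such that $\Lambda(\mu_2)<-2N$ and every solution with $\mu=\mu_2$ is radial. Let $\mathcal S$ be the set of solutions $(\mu,\phi)\in[\mu_1,\mu_2]\times K$ with property (C). It contains the radial solutions, by Lemma \ref{lem5}. It is bounded by Lemma \ref{lem2} and Proposition \ref{bound}, since $\delta$ is fixed, and it stays away from $\phi=0$ by Lemma \ref{lem1}(i). Hence it is compact.

By Proposition \ref{open}, $\mathcal S$ is relatively open in the set of all fixed points. So it has a bounded open neighborhood $\mathcal O$ in $[\mu_1,\mu_2]\times K$ whose closure contains no other fixed points. By homotopy invariance, the index of $T_\mu$ on the slice $\mathcal O_\mu$ is independent of $\mu$. At $\mu_2$ it is $0$, by Lemma \ref{lem4}(ii). At $\mu_1$ the radial solution has index $\pm1$, by Lemma \ref{lem4}(i). Therefore $\mathcal O_{\mu_1}$ contains another fixed point, which is a nonradial solution with property (C).

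\noindent{\bf Step 2.} Let $\mu_1\downarrow k^2$. By Proposition \ref{bound} and Lemma \ref{lem1}(i), a sequence of these solutions converges in $X$ to a solution $\phi$ with $\mu=k^2$ and property (C). Since $\Lambda(k^2)\neq-2N$, Lemma \ref{lem4}(iii) shows that $\phi$ is nonradial. Then $u=|x|^{-k}\phi$ solves \eqref{ball}, and it has the stated monotonicity by Lemma \ref{lem1}(ii). This proves the second part of the theorem.

\noindent{\bf Step 3.} The condition $0<\ve\leqslant\frac\al{N-2}$ is the same as $\al/2\leqslant\tau<\al$, so it remains to find admissible pairs. If $\tau\leqslant1$ we take $a=0$. If $1<\tau<2$, a pair is admissible exactly when
$$\frac{2\tau+1}{2\tau+10}\leqslant\frac a{N-2}<\frac\tau{\tau+2}.$$
This interval has length $\frac{5\tau-2}{(\tau+2)(2\tau+10)}\geqslant\frac1{12}$, which settles $N\geqslant14$. For $N=11,12,13$, the choice $a=3$ is admissible for $\tau$ in $(1,\frac74]$, $(1,\frac{10}7]$, $(1,\frac{19}{16}]$ respectively. The choice $a=4$ is admissible for $\tau$ in $(\frac85,2)$, $(\frac43,2)$, $(\frac87,2)$ respectively. In each dimension the two intervals cover $(1,2)$.
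\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The pair $(a,b)$ is admissible on some interval $J=[\tau_0,\al]$ with $\al/2\leqslant\tau_0<\al$. Let $\tau_n\uparrow\al$, let $\phi_n$ be the solutions with $\mu=k^2$ constructed above, and let $\bar\phi_n$ be as in Proposition \ref{bound}.

The corresponding values $t_*$ tend to infinity. Otherwise, by \eqref{est}, a subsequence would converge to a positive solution on a half-cylinder that vanishes on the boundary together with its normal derivative, contrary to Hopf's lemma. So a subsequence converges in $C^2_{loc}$ to a solution of
$$-\Delta\phi+k^2\phi=\phi^{p_\al},\qquad0<\phi\leqslant Ce^{-k|t|}\qquad\text{on }\R\times\Sp .$$
Then $U=|x|^{-k}\phi$ is bounded near the origin and solves \eqref{entire}.

Suppose that $\phi$ is radial. Let $f_n$ be $(\bar\phi_n)_Y>0$ divided by its maximum. By \eqref{cheb} and \eqref{est},
$$-f_n''+(k+2)^2f_n=c_nf_n,\qquad0\leqslant c_n\leqslant Ce^{-2|t|},$$
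and $c_n\to p_\al\phi^{p_\al-1}$ locally uniformly. The maximum points of $f_n$ stay bounded, since $c_n\geqslant(k+2)^2$ there. In the limit we obtain a bounded function $f\geqslant0$, $f\not\equiv0$, such that
$$-f''+(k+2)^2f=p_\al\phi^{p_\al-1}f\qquad\text{on }\R .$$
On the other hand, the positive function $\zeta$ given by \eqref{zeta} with $\delta=0$ decays exponentially at both ends and solves \eqref{eqzeta}. Multiplying each equation by the other solution and integrating, we get
$$\Big[(k+2)^2-\Big(k+1+\frac\al2\Big)^2\Big]\int_\R f\zeta=0 .$$
This is impossible for $\al<2$, so $U$ is nonradial. The last assertion of the theorem follows from Step 3 above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997).

\bibitem{Am} A. L. Amadori, \emph{Global bifurcation for the H\'enon problem}, Commun. Pure Appl. Anal. 19 (2020); arXiv:1909.01321.

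\bibitem{AG1} A. L. Amadori, F. Gladiali, \emph{Bifurcation and symmetry breaking for the H\'enon equation}, Adv. Differential Equations 19 (2014).

\bibitem{AG2} A. L. Amadori, F. Gladiali, \emph{Asymptotic profile and Morse index of nodal radial solutions to the H\'enon problem}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{Amann} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976).

\bibitem{BS} M. Badiale, E. Serra, \emph{Multiplicity results for the supercritical H\'enon equation}, Adv. Nonlinear Stud. 4 (2004).

\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{CF} L. A. Caffarelli, A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985).

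\bibitem{CM} C. Cowan, A. Moameni, \emph{On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions}, Math. Ann. (2024); arXiv:2206.12752.

\bibitem{Da} E. N. Dancer, \emph{Global breaking of symmetry of positive solutions on two-dimensional annuli}, Differential Integral Equations 5 (1992).

\bibitem{Du} G. Du, \emph{Sufficient conditions for multiplicity and uniqueness of positive solutions of the H\'enon equation}, arXiv:2609.18039.

\bibitem{FN} P. Figueroa, S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation close to the threshold}, Adv. Nonlinear Stud. 19 (2019); arXiv:1708.09112.

\bibitem{GG} F. Gladiali, M. Grossi, \emph{The H\'enon equation beyond the critical Sobolev exponent}, arXiv:2610.39976.

\bibitem{GGN} F. Gladiali, M. Grossi, S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. 249 (2013).

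\bibitem{H} M. H\'enon, \emph{Numerical experiments on the stability of spherical stellar systems}, Astronom. Astrophys. 24 (1973).

\bibitem{Ko} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983).

\bibitem{Le} P. Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\al>2$}, arXiv:2611.02420.

\bibitem{LV} K.-A. Lee, J. L. V\'azquez, \emph{Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. 219 (2008).

\bibitem{LP} Z. Liu, S. Peng, \emph{Solutions with large number of peaks for the supercritical H\'enon equation}, Pacific J. Math. 280 (2016).

\bibitem{Ni} W.-M. Ni, \emph{A nonlinear Dirichlet problem on the unit ball and its applications}, Indiana Univ. Math. J. 31 (1982).

\bibitem{S} E. Serra, \emph{Non radial positive solutions for the H\'enon equation with critical growth}, Calc. Var. Partial Differential Equations 23 (2005).

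\bibitem{SSW} D. Smets, J. Su, M. Willem, \emph{Non-radial ground states for the H\'enon equation}, Commun. Contemp. Math. 4 (2002).

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many nonradial solutions for the H\'enon equation with critical growth}, Rev. Mat. Iberoam. 29 (2013).

\end{thebibliography}

\end{document}
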